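# Energy-Resolved Scrambling beyond Mean Field in a Collective Energy-Space Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the energy-resolved out-of-time-order correlation function of a weakly interacting Fermi gas through the time at which mean-field theory fails. For $N$ atoms with a uniform exchange coupling $J$ that is weak compared to the spread of Zeeman frequencies, we prove that this time is of order $\sqrt N/J$. On that scale, the quantum signal equals the mean-field signal times an explicit Gaussian factor, and the coherence spectrum spreads to the same width in every energy sector.

---

When collisions in a trapped Fermi gas are too rare to change the atomic energies, the gas acts as a Heisenberg magnet whose sites are trap levels [1–3]. Pegahan, Arakelyan and Thomas measured an out-of-time-order correlation (OTOC) function of this magnet with energy resolution and extracted its coherence coefficients [1]. They also proposed locating a scrambling time from the onset of correlations that mean-field theory cannot produce. Later experiments showed that a quasi-classical model explains the observed echoes [4], and found longitudinal correlations only at the level of projection noise [5]. The quantum part of the signal, and the time at which it appears, have remained undetermined.

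General proofs of mean-field behavior have errors that grow exponentially in time, so they stop at times of order $\ln N$ [6,7]. The rigorous Bogoliubov formula for OTOCs is likewise a large-$N$ limit taken before mean-field theory fails [8]. A $\sqrt N$ time scale is known from one-axis twisting [9] and the collective Ising OTOC [10]. It has also been found semiclassically and numerically in long-range magnets and pairing models [11,12]. An energy-space lattice, however, has a diverging number of precession frequencies, and its exchange term does not commute with them. Control over times that grow as a power of $N$ has been achieved for classical particles near stable states [13,14], but we know of no such result for this quantum system.

In this Letter, we obtain the large-$N$ OTOC of a uniformly coupled energy-space lattice at every fixed multiple of $\sqrt N/J$. This determines the scrambling time, the coherence spectrum beyond mean field, and the correlations between energy sectors. Complete proofs are given in the Supplemental Material.

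We use the Hamiltonian of Ref. [1] with all couplings replaced by a common value, which is the all-to-all model of Ref. [3]. With $\hbar=1$,

$$
H=\frac{J}{2N}\,\mathbf S\cdot\mathbf S+\sum_{\alpha=1}^N\Omega_\alpha s^z_\alpha,\qquad \Omega_\alpha=\Delta+\Lambda\frac{E_\alpha}{E_F}. \tag{1}
$$

Here $\mathbf s_\alpha$ is the spin $1/2$ of an atom with energy $E_\alpha\in[0,E_F]$, $\mathbf S=\sum_\alpha\mathbf s_\alpha$, and $\Lambda\ge J>0$. Exchange within a site contributes only a constant, because the spin length of each site is conserved.

The protocol starts from the $x$-polarized state $|\psi_0\rangle$ and applies

$$
W_\phi=e^{iH\tau}e^{-i\phi S_x}e^{-iH\tau}. \tag{2}
$$

An energy sector is selected by a continuous window $f\ge0$ of fixed shape, normalized to $N^{-1}\sum_\alpha f(E_\alpha)=1$. Its signal is

$$
\mathcal F(\phi)=\frac1N\sum_\alpha f(E_\alpha)\langle\psi_0|W_\phi^\dagger s^x_\alpha W_\phi|\psi_0\rangle=\sum_m B_me^{im\phi}. \tag{3}
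$$

The quantity $1/2-\mathcal F$ is the mean square commutator of $W_\phi$ with a spin in the sector [1]. We write $\mathcal F^{\rm cl}$ for the quasi-classical prediction, in which vectors of length $1/2$ obey

$$
\dot{\mathbf s}_\alpha=\pm\,(J\mathbf S/N+\Omega_\alpha\hat z)\times\mathbf s_\alpha, \tag{4}
$$

with the sign reversed at the pulse.

Our assumptions involve only the Ramsey signal of the noninteracting gas, $\hat\rho(k)=N^{-1}\sum_\alpha e^{ik\Omega_\alpha}$. Fix $\kappa>0$ and let $k_N=N^{1/2+\kappa}/J$. We require

$$
J\int_{-k_N}^{k_N}|\hat\rho(k)|\,dk\le\zeta, \tag{5}
$$

$$
Jk\,\hat\rho(k)\to0\quad\text{as }N\to\infty\text{ and }Jk\to\infty\text{ with }k\le k_N. \tag{6}
$$

These conditions say that dephasing is faster than exchange and that no revival occurs during the sequence. On a sufficiently fine lattice, they hold at fixed small $J/\Lambda$ for smooth occupations that vanish at the band edges. For the Thomas-Fermi occupation $(1-E/E_F)^2$ of Ref. [1], they hold when $J/\Lambda$ is a small multiple of $1/\ln N$.

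Our main result is the following. *There is an absolute constant $\zeta_0>0$ with this property. Let $N\to\infty$, with Eqs. (5) and (6) satisfied for a fixed $\zeta\le\zeta_0$, and put $\theta=J\tau/\sqrt N$. If $\theta\to0$, then $\mathcal F-\mathcal F^{\rm cl}\to0$. If $\theta$ tends to any positive finite limit, then*

$$
\boxed{\;\mathcal F(\phi)=\mathcal F^{\rm cl}(\phi)\,\exp\Big\{-\frac{\theta^2}{8}\big[(1-\cos\phi)^2+v\sin^2\phi\big]\Big\}+o(1).\;} \tag{7}
$$

*Both limits are uniform in $\phi$. The number $v=2\langle S_x^2+S_y^2\rangle/N$, evaluated just before the pulse, satisfies $v=1/2+O(\zeta)$.*

The transverse noise $v$ has a closed form. Suppose that $J$, $\Lambda$ and $\Delta$ are fixed, and that $\hat\rho$ converges in $L^1[-k_N,k_N]$ to the transform of a density $\rho(\Omega)$. Then

$$
v\to\int d\Omega\,\rho(\Omega)\,\frac{1+4z(\Omega)^2}{2|\varepsilon(\Omega)|^2},\qquad
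\varepsilon(\Omega)=\Big[1+\frac{J^2}{4}\Big(\int\frac{\rho(\Omega')\,d\Omega'}{\Omega-i0-\Omega'}\Big)^2\Big]^{1/2}, \tag{8}
$$

where $z={\rm Im}\,\varepsilon/(\pi J\rho)$ is the segregated spin profile. In the limit $\zeta\to0$, one has $v\to1/2$, and the prefactor in Eq. (7) becomes $\frac12\cos^2(\phi/2)$.

Equation (7) separates two sources of coherence. All dependence on energy lies in $\mathcal F^{\rm cl}$. Quantum fluctuations convolve the quasi-classical coefficients with a kernel that is the same in every sector. Taking $\theta$ large after $N\to\infty$ gives

$$
B_m=\frac{1}{\theta\sqrt{2\pi v}}\,e^{-2m^2/(v\theta^2)}+o(1/\theta). \tag{9}
$$

The width of the spectrum therefore grows linearly in time, as $(J\tau/2)\sqrt{v/N}$, and its energy dependence disappears.

The same time scale governs correlations of the kind proposed in Ref. [1]. Let the gas evolve forward for a time $\tau$, and then rewind the Zeeman phases with the interaction switched off. The mean $x$-spin of a sector is then represented by

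$$
M_f=\frac1N\sum_\alpha f(E_\alpha)\big[\cos(\Omega_\alpha\tau)s^x_\alpha+\sin(\Omega_\alpha\tau)s^y_\alpha\big].
$$

For bounded $\theta$, under the same assumptions,

$$
\langle M_fM_{f'}\rangle-\langle M_f\rangle\langle M_{f'}\rangle=\frac{1-e^{-\theta^2/4}}{2}\,{\rm Re}\big[p_fp_{f'}^*-e^{-\theta^2/4}p_fp_{f'}\big]+o(1). \tag{10}
$$

Here $p_f=1/2+O(\zeta)$ is the quasi-classical sector average of $e^{-i\Omega_\alpha\tau}(s_\alpha^x+is_\alpha^y)$. The correlation vanishes for $J\tau\ll\sqrt N$ and is of order one for $J\tau\sim\sqrt N$. Since the state is pure, a nonzero value for disjoint sectors implies that each is entangled with the rest of the gas.

The mechanism is phase diffusion. Projection noise in $S_z$ makes the precession angle uncertain. The echo would undo this angle, but the pulse replaces $S_z$ by $S_z\cos\phi+S_y\sin\phi$, and the mismatch produces the exponent in Eq. (7). The difficulty is to show that spin exchange, acting for about $\sqrt N$ interaction times, does not amplify fluctuations further. We expand the Heisenberg operators in collective modes and bound the expansion using permutation symmetry. We then compare it with an auxiliary evolution in which the exchange field is cut off.

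The result is asymptotic, and we have not optimized $\zeta_0$. It does not cover the parameters of Ref. [1], where the couplings depend on energy and are comparable to the Zeeman spread. We note only that those measurements correspond to $\theta\sim10^{-2}$, which is consistent with the success of the quasi-classical model [4]. The extension to energy-dependent couplings remains open.

In summary, a uniformly coupled energy-space lattice at weak coupling scrambles on the time scale $\sqrt N/J$, far later than the logarithmic scale allowed by general bounds. Equations (7)–(10) give its energy-resolved OTOC, coherence spectrum and sector correlations across this crossover, without adjustable parameters.

## Supplemental Material

Here we prove Eqs. (7)–(10). We set $J=1$, assume $\theta\le\theta_{\max}$, put $\ell=3\theta_{\max}\sqrt N$, and take $N$ large. The letter $C$ denotes absolute constants. Constants $C_*$ may also depend on $\theta_{\max}$, $\zeta$ and the convergence in Eq. (6).

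### A. Collective-Mode Expansion

#### 1. Lattice Parameters

We first verify the examples given after Eq. (6). Take $M$ equally spaced sites with $N^{1/2+2\kappa}\le M\le N^{1-3\kappa}$ and $\kappa<1/10$. For $\Lambda|k|\le\pi M$, summation by parts gives $\hat\rho=O[(1+\Lambda|k|)^{-2}]$ for a twice continuously differentiable occupation profile that vanishes at both ends. For the Thomas-Fermi profile it gives $O[(1+\Lambda|k|)^{-1}]$.

Now round the occupations to integers, independently and without bias. By Hoeffding's inequality on a grid of $k$ values, with high probability $\hat\rho$ changes uniformly by $O(\sqrt{M\ln M}/N)=o(1/k_N)$. Equations (5) and (6) follow at the stated couplings.

#### 2. Separating the Twist

Write $H=H_\perp+S_z^2/2N$. The two parts commute. With $\lambda=\tau/N$ and $T=e^{-i\lambda S_z^2/2}$, we have $W_\phi=T^\dagger W_\perp T$, where $W_\perp$ is Eq. (2) with $H_\perp$ in place of $H$. Define the modes

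$$
u^\mu(k)=\frac1N\sum_\alpha e^{ik\Omega_\alpha}s^\mu_\alpha,\qquad s^{\pm1}=s^x\pm is^y,\quad s^0=s^z.
$$

Let $u(k,t)$ be their Heisenberg evolution during the sequence $W_\perp$, for $0\le t\le2\tau$.

The window $f$ is a uniform limit of trigonometric polynomials in $\pi E/E_F$. Since $\Lambda\ge1$, it suffices to find $\mathcal G(k)=\langle\psi_0|W_\phi^\dagger u^+(k)W_\phi|\psi_0\rangle$ for bounded $k$.

We use $Tu^+T^\dagger=u^+e^{-i\lambda(S_z+1/2)}$ and the Euler decomposition

$$
e^{i\phi S_x}e^{-i\lambda S_z}e^{-i\phi S_x}=e^{-i\beta S_{y'}}e^{-i\gamma S_z}.
$$

Here $\sin(\beta/2)=\sin\phi\sin(\lambda/2)$, $\tan(\gamma/2)=\cos\phi\tan(\lambda/2)$, and $y'$ is the $y$ axis rotated about $z$ by $\gamma/2$. This gives the exact formula

$$
\mathcal G(k)=e^{-i\lambda/2}\mathcal L(Ae^{-iY}),\qquad A=u^+(k,2\tau),\qquad Y=N\beta\,u^{y'}(0,\tau^-), \tag{S1}
$$

with $\mathcal L(O)=\langle\psi_0|T^\dagger O\,Te^{-i\gamma S_z}|\psi_0\rangle$. The functional $\mathcal L$ has norm one and is invariant under permutations of the atoms.

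#### 3. Equations of Motion

Let $\sigma=+1$ before the pulse and $\sigma=-1$ after it. The identity $[S_a^2,u]=2S_a[S_a,u]-[S_a,[S_a,u]]$, for $a=x,y$, gives

$$
\begin{aligned}
\sigma\,\partial_tu^\pm(k)&=\pm\partial_ku^\pm(k)-\frac{i}{2N}u^\pm(k)\mp i\,u^\pm(0)u^0(k),\\
\sigma\,\partial_tu^0(k)&=-\frac iNu^0(k)+\frac i2\big[u^+(0)u^-(k)-u^-(0)u^+(k)\big].
\end{aligned} \tag{S2}
$$

The pulse mixes the three components through a matrix whose entries have modulus at most one. These are operator versions of the Fourier equations used in Landau damping [15].

Component $\mu$ is transported along the characteristics $k(s)=k_0-\sigma\mu s$. We work in the region $|k|\le\ell-t$, which contains $k=0$ and the backward characteristics of all its points.

Integrating along characteristics and iterating gives a formal series $u=\sum_du_d$, where $u_d$ has degree $d$ in the initial modes. Each $u_d^\mu(k,t)$ is a sum of at most $C^d$ *terms* of the form

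$$
\int d^dq\;h(q)\,\delta\Big(\sum_jq_j-y\Big)\,u^{\mu_1}(q_1)\cdots u^{\mu_d}(q_d), \tag{S3}
$$

with $|h|\le1$ and $h$ supported in $|q_j|\le\ell$. We call $c=\sum_j\mu_j$ the charge of the term and $y$ its offset. They satisfy

$$
y=k+\mu t,\quad c=\mu\quad(t<\tau);\qquad y=k+c\tau-\mu(t-\tau)\quad(t>\tau). \tag{S4}
$$

This follows by induction on $d$. The $1/N$ terms in Eq. (S2) contribute only phases to $h$. In each quadratic source, the offsets of the two factors add up to Eq. (S4). The offset of the left factor, which has $k=0$ and $\mu=\pm1$, moves at unit speed with the integration time. That integration therefore removes one delta function with unit Jacobian. Finally, the numbers of terms before and after the pulse obey $n_d\le2\sum_jn_jn_{d-j}$ and $n'_d\le3n_d+2\sum_jn'_jn'_{d-j}$, so they grow at most exponentially.

### B. Moments in Permutation-Invariant States

The power counting below is modeled on cumulant expansions in kinetic theory [14,16]. We need it in a form that uses only permutation symmetry.

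Replace the initial spins by any matrices of norm at most $5$ that transform among themselves under permutations of the atoms. Let $\mathcal L$ be any invariant functional of norm at most one. Consider a product $A_1\cdots A_p$ of terms or their adjoints, with degrees $d_i$ and offsets $y_i$. We assume that the total degree $n=\sum_id_i$ is bounded by a fixed power of $\ln N$. Then $n\ell\le k_N$ and $2\ell n/N\le\zeta$.

For fixed components, the value of $\mathcal L$ on a product of $n$ single-atom matrices depends only on which atom labels coincide. Möbius inversion on the partitions $\pi$ of $\{1,\dots,n\}$ therefore gives

$$
\mathcal L\big(u(q_1)\cdots u(q_n)\big)=\sum_\pi\kappa_\pi\prod_{B\in\pi}N^{1-|B|}\,\hat\rho\Big(\sum_{j\in B}q_j\Big), \tag{S5}
$$

where the coefficients $\kappa_\pi$ do not depend on $q$.

Splitting a block into $j$ parts carries a Möbius factor of modulus $(j-1)!$. For a block of size $b$, these factors sum to the number of cyclically ordered partitions, which is at most $b^{b-1}\le e^b(b-1)!$. Hence $|\kappa_\pi|\le(5e)^n\prod_B(|B|-1)!$.

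The last product counts forests with components $B$ in which each index points to at most one earlier index. There are at most $\binom njn^j$ such forests with $j$ edges. Thus

$$
\sum_{\pi:\,|\pi|=n-j}|\kappa_\pi|\le C^nn^j. \tag{S6}
$$

Let $\varrho$ be $|\hat\rho|$ restricted to $[-k_N,k_N]$. Using its convolution powers, define

$$
\eta(y)=\sum_{m\ge1}(2\zeta)^{1-m}\varrho^{*m}(y),\qquad \eta\le2,\qquad\int\eta\le2\zeta.
$$

If $m$ numbers sum to $y$, one of them has modulus at least $|y|/m$. It follows that

$$
|y|\,\eta(y)\le\sum_mm^22^{1-m}\sup_{|q|\ge|y|/m}|q|\varrho(q).
$$

Equation (6) and dominated convergence then give

$$
|y|\,\eta(y)\le C_*,\qquad |y|\,\eta(y)\to0\quad\text{as }|y|,N\to\infty. \tag{S7}
$$

For a given $\pi$, draw a bipartite graph whose vertices are the terms and the blocks, with one edge for each variable $q_j$. We call its connected components *clusters*. Consider a cluster with $r$ terms, $m$ blocks, $n'$ edges and total offset $y$. It has $n'-m-r+1$ edges outside a spanning tree, which we call loops.

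Fix the loop variables. The tree variables are related, with unit Jacobian, to the sums of the $q_j$ at all vertices except one block. The delta functions fix the sums at the terms, and the block sums must total $y$. The integral over the cluster is therefore at most $(2\ell)^{n'-m-r+1}\varrho^{*m}(y)$.

Including its share $(n/N)^{n'-m}$ of the factors in Eqs. (S5) and (S6), the cluster contributes at most

$$
(n/N)^{r-1}(2\zeta)^{n'-r}\,\eta(y). \tag{S8}
$$

At fixed $n$, each loop reduces this bound by a further factor $O(N^{-1/2})$. Since $r-1\ge r/2$ for $r\ge2$, summing over partitions yields

$$
|\mathcal L(A_1\cdots A_p)|\le\prod_{i=1}^pC(C\zeta)^{d_i-1}\Big[\eta(y_i)+\sqrt{n/N}\Big]. \tag{S9}
$$

### C. Comparison with the Exact Evolution

Equation (S9) controls only degrees up to a power of $\ln N$. We now show that the series, truncated at such a degree, approximates the true operators to all orders in $1/N$.

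#### 1. The Truncated Series

Let $\hat n=N/2-S$, where $S$ is the total spin quantum number. Put $K=\lceil\ln^2N\rceil$, let $P$ project onto $\hat n\le K$, and define

$$
D=e^{-\hat n},\qquad\|B\|_D=\|D^{-1}BD\|.
$$

This norm is submultiplicative, and $\|XBD\|\le\|XD\|\,\|B\|_D$ for all $X$ and $B$. Let $U=\sum_{d\le K}U_d$ be the series of Sec. A with each initial spin $s_\alpha^\mu$ replaced by $Ps^\mu_\alpha P$.

A single spin is a vector operator, so it changes $\hat n$ by at most one. Hence $\|Ps_\alpha^\mu P\|_D\le e+1+e^{-1}<5$. Also, $P$ and $D$ commute with permutations, and $P$ has rank at most $(N+1)N^K$.

Let $B$ be a term of degree $d\le K$ and offset $y$, and put $\tilde B=D^{-1}BD$. Apply Eq. (S9) to $(\tilde B^\dagger\tilde B)^p$, using the normalized trace on the range of $P$ and $p=\lceil K\ln N\rceil$. The $2p$-th root of the rank is at most $e$, so

$$
\|B\|_D\le C(C\zeta)^{d-1}[\eta(y)+\delta_N],\qquad\delta_N=\sqrt{K\ln N/N}.
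$$

By Eq. (S4), along a characteristic of component $\mu$ the offsets of another component $\mu'$ move at speed $|\mu-\mu'|$. Thus, for small $\zeta_0$ and any time interval $I$ on one side of the pulse,

$$
\|U_d\|_D\le C4^{-d},\qquad\int_I\|U^{\mu'}(k(s),s)\|_D\,ds\le C(\zeta+\delta_N|I|)\quad(\mu'\ne\mu). \tag{S10}
$$

The second bound includes the exchange field $U^\pm(0,s)$, as the case $\mu=0$ and $k=0$.

The truncated series obeys the pulse rule exactly. It obeys Eq. (S2) up to products of total degree greater than $K$, whose sum has $D$-norm at most $C2^{-K}$. Initially, $\|(u-U)D\|\le2e^{-K}$.

#### 2. Cutting Off the Exchange Field

A direct Gronwall estimate would lose a factor $e^{C\tau}$, because the exchange field has operator norm of order one. We avoid this loss by introducing

$$
\hat H(t)=\sum_\alpha\Omega_\alpha s^z_\alpha+N\sum_{a=x,y}\Phi_t(S_a/N),
$$

$$
\Phi_t(x)=\tfrac12x^2-\tfrac12\big(|x|-w-1/N\big)_+^2,\qquad w(t)=2\max_{a=x,y}\|U^a(0,t)\|_D+N^{-1/2}.
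$$

Let $\hat u$ denote the modes evolved with $\hat H$ in place of $H_\perp$, and put $X_a=\hat u^a(0,t)$.

The commutator ${\rm ad}_a=[S_a,\cdot]$ acts on the component index of a mode, with eigenvalues $0$ and $\pm1$. For the eigencomponents, $[\Phi(X_a),\hat u_\pm]=[\Phi(X_a)-\Phi(X_a\mp1/N)]\hat u_\pm$. This gives the exact relation

$$
N[\Phi(X_a),\hat u]=[X_a-g_1(X_a)]\,{\rm ad}_a\hat u-\frac{1-g_2(X_a)}{2N}\,{\rm ad}_a^2\hat u. \tag{S11}
$$

Here $x-g_1(x)$ and $1-g_2(x)$ are the first and second central difference quotients of $\Phi$, with step $1/N$. Both $g_1$ and $g_2$ vanish on $[-w,w]$, and

$$
|g_1(x)|\le|x|,\qquad|x-g_1(x)|\le2w,\qquad0\le g_2\le1.
$$

Setting $g_1=g_2=0$ recovers Eq. (S2).

We need one operator inequality. If $g$ vanishes on $[-w,w]$ and $|g(x)|\le|x|$ on the spectrum of $X_a$, then

$$
\|g(X_a)D\|\le2\,\big\|[X_a-U^a(0,t)]D\big\|. \tag{S12}
$$

To prove it, put $B=U^a(0,t)$ and $g^{[j]}(x)=g(x)/x^j$. Repeated use of $X_a=(X_a-B)+B$ gives

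$$
g(X_a)=\sum_{j=1}^ng^{[j]}(X_a)(X_a-B)B^{j-1}+g^{[n]}(X_a)B^n.
$$

Since $|g^{[j]}|\le w^{1-j}$ and $\|B\|_D\le w/2$, multiplying by $D$ and letting $n\to\infty$ gives Eq. (S12).

Now let $\xi=\hat u-U$. Let $\mathcal E(t)$ be the supremum of $\|\xi^\mu(k,s)D\|$ over all components, all $s\le t$ and all $|k|\le\ell-s$. The difference between the quadratic terms for $\hat u$ and $U$ is

$$
[X_a-g_1(X_a)]\,{\rm ad}_a\xi(k)+[\xi^a(0)-g_1(X_a)]\,{\rm ad}_aU(k).
$$

The operator ${\rm ad}_a$ connects $\mu$ only to $\mu\pm1$. We apply Eq. (S12) to $g_1$. For the remaining term of Eq. (S11), we write $\hat u=\xi+U$ and apply Eq. (S12) to $wg_2$. Along a characteristic, the source of $\xi^\mu D$ then has norm at most

$$
C\Big[w(s)+\sum_{\mu'=\mu\pm1}\|U^{\mu'}(k(s),s)\|_D+\frac1{Nw(s)}\Big]\mathcal E(s)+C2^{-K}.
$$

By Eq. (S10) and $1/(Nw)\le\delta_N$, the coefficient of $\mathcal E$ integrates to at most $C\zeta\le1/2$ over any interval of length $\zeta/\delta_N$. Across such an interval, $\mathcal E$ therefore grows to at most $2\mathcal E+CN2^{-K}$. The pulse costs a factor of at most $3$. Only $O(\ln^{3/2}N)$ intervals are needed, so

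$$
\mathcal E(2\tau)\le CN\,2^{-K}e^{C_*\ln^{3/2}N}=O(N^{-\infty}). \tag{S13}
$$

The last notation means smaller than every power of $1/N$.

#### 3. Removing the Cutoff

Let $\mathcal U$ and $\hat{\mathcal U}$ be the propagators without and with the cutoff. The function $x^2/2-\Phi_t(x)$ satisfies the hypotheses of Eq. (S12), so Duhamel's formula gives

$$
\|(\mathcal U-\hat{\mathcal U})D\|\le CN\tau\,\mathcal E(2\tau).
$$

For the Schrödinger operator $u=u(k)$, write

$$
u\,\mathcal U-\mathcal UU=u(\mathcal U-\hat{\mathcal U})+\hat{\mathcal U}\xi+(\hat{\mathcal U}-\mathcal U)U.
$$

Multiplying by $D$ and using Eqs. (S10) and (S13), we obtain

$$
\big\|[u(k,t)-U(k,t)]D\big\|=O(N^{-\infty}), \tag{S14}
$$

uniformly for $t\le2\tau$ and $|k|\le\ell-t$.

The same estimate holds for products of a fixed number of modes. To see this, replace the factors one at a time from the right. Bound the exact factors in operator norm and the truncated factors in $\|\cdot\|_D$.

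### D. Many-Body Coherence at the Scrambling Time

#### 1. Gaussian Statistics

The vectors defining $\mathcal L$ in Eq. (S1) have $S=N/2$, so $D$ leaves them unchanged. By Eq. (S14), we may therefore use the truncated series in each moment $\mathcal L(AY^p)$.

The terms of $Y$ have offsets $\pm\tau$ and a prefactor $|N\beta|\le C\tau$. By Eqs. (S7) and (S9), the degree-$d$ part of each factor in such a moment contributes at most $C_*4^{-d}\sqrt n$. The sums over degrees thus converge uniformly in $N$.

Using $n^p\le(2p)^pe^{n/2}$, the same bound gives $\|Y^p\psi\|\le(C_*\sqrt p)^p+o(1)$ for unit vectors with $S=N/2$. Since $Y$ is self-adjoint, the order-$p$ Taylor remainder of $e^{-iY}\psi$ has norm at most $\|Y^p\psi\|/p!$.

We may consequently fix the Taylor order and all degrees, let $N\to\infty$, and remove these truncations afterwards. At fixed degree the projectors $P$ have no effect. All estimates are uniform in $\phi$.

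Let $O$ be a product of a fixed number of spin operators, with charge $c$. Then $T^\dagger OT=Oe^{i\lambda(cS_z+c^2/2)}$. Each atom not involved in $O$ contributes a factor $\cos[(c\lambda-\gamma)/2]$ to $\mathcal L(O)$. Hence

$$
\mathcal L(O)=\langle O\rangle_0\,e^{-\theta^2(c-\cos\phi)^2/8}+o(1)=\mathbb E\big[e^{-i\chi\cos\phi}\langle O\rangle_\chi\big]+o(1). \tag{S15}
$$

Here $\langle\cdot\rangle_\chi$ refers to the product state $e^{-i\chi S_z}|\psi_0\rangle$, and $\chi$ is a centered Gaussian variable of variance $\theta^2/4$. Mixtures of this kind describe the mean-field evolution of correlated states at fixed times [17].

The coefficients $\kappa_\pi$ are fixed linear combinations of such values. The integrals multiplying them remain bounded after the prefactors of $Y$ are included, by Eqs. (S7) and (S8). We may therefore use Eq. (S15) inside every moment.

In a product state, $\kappa_\pi$ is a product of single-spin cumulants, so the contributions of different clusters factorize. A cluster of $r\ge2$ factors, $r'$ of which are copies of $Y$, is $O(\tau^{r'}N^{1-r})$. It vanishes in the limit unless $r=r'=2$.

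For a cluster with one factor, the loops are negligible. What remains is Eq. (S3) with each $u^\mu(q)$ replaced by $\hat\rho(q)\langle s^\mu\rangle_\chi$. The $1/N$ phases tend to one, and the resulting numerical series converges geometrically. Its sum is the unique bounded solution of Eq. (S2) with commuting variables and without the $1/N$ terms.

Denote the resulting values of $A$ and $Y$ by $A_{\rm cl}(\chi)$ and $Y_{\rm cl}(\chi)$. Let $V(\chi)=O(\theta^2)$ be the sum of the two-$Y$ clusters, which is the variance of $Y$ up to $o(1)$. The surviving single factors and pairs generate Gaussian moments, so

$$
\mathcal G(k)=\mathbb E\Big[e^{-i\chi\cos\phi}A_{\rm cl}(\chi)\,e^{-iY_{\rm cl}(\chi)-V(\chi)/2}\Big]+o(1). \tag{S16}
$$

#### 2. The OTOC

In Eq. (4), the part omitted from $H_\perp$ rotates all spins about $z$ at the rate $S_z/N$. This rate is zero before the pulse and $\sin\phi\,S_y(\tau^-)/N$ afterwards. The quasi-classical signal is therefore

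$$
\mathcal G^{\rm cl}=A_{\rm cl}(0)e^{-iY_{\rm cl}(0)}+o(1).
$$

A term of charge $c$ depends on $\chi$ through $e^{ic\chi}$, with $|c|\le d$. Thus $A_{\rm cl}$ and $Y_{\rm cl}$ are Lipschitz in $\chi$, uniformly in $N$. If $\theta\to0$, then $\chi\to0$ and $V\to0$, and Eq. (S16) gives $\mathcal G-\mathcal G^{\rm cl}\to0$.

If $\theta$ has a positive limit, then $\tau\to\infty$, and Eq. (S7) has three consequences:

1. $Y_{\rm cl}=O[\tau\eta(\tau)]\to0$.
2. The terms of $A$ have offsets $k+(c-1)\tau$, so only $c=1$ survives. Hence $A_{\rm cl}(\chi)=e^{i\chi}\mathcal G^{\rm cl}+o(1)$.
3. The two-$Y$ clusters of charge $\pm2$ have offsets $\pm2\tau$ and vanish. Hence $V=\frac12\beta^2\langle S_x^2+S_y^2\rangle+o(1)=\frac14v\theta^2\sin^2\phi+o(1)$.

The third expectation is independent of $\chi$ and is the same for $H$ and $H_\perp$, because $S_x^2+S_y^2$ commutes with $S_z$. The remaining average in Eq. (S16) is

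$$
\mathbb E\,e^{i\chi(1-\cos\phi)}=e^{-\theta^2(1-\cos\phi)^2/8}.
$$

This proves Eq. (7).

In $v=N\langle u^+u^-+u^-u^+\rangle$, with the modes evaluated at $(0,\tau^-)$, the product of the means is $o(1)$. The cluster formed by the two degree-one terms gives $1/2$. The other clusters sum to $O(\zeta)$ by Eq. (S8). Likewise, the degree-one part of $A_{\rm cl}$ gives the limit $\frac12\cos^2(\phi/2)$ quoted in the main text.

#### 3. Coherence Spectrum and Correlations

A term of degree $d$ contains at most $d$ entries of the pulse matrix. The series for $A_{\rm cl}$ is therefore Lipschitz in $\phi$, with a constant independent of $\theta$. Together with $\mathcal F^{\rm cl}(0)=1/2$, this allows Laplace's method at $\phi=0$ to be applied to the Fourier coefficients of Eq. (7). The result is Eq. (9).

For Eq. (10), we repeat the argument with $\gamma=0$ and no factors of $Y$, applying it to products of the modes $u^\pm(k\mp\tau,\tau^-)$. Only clusters with one factor survive. The moments of $M_f$ therefore approach those of ${\rm Re}(p_fe^{i\chi})$. Equation (10) follows from $\mathbb Ee^{i\chi}=e^{-\theta^2/8}$ and $\mathbb Ee^{2i\chi}=e^{-\theta^2/2}$.

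Finally, the classical field $m(t)=u^+(0,t)$ obeys $|m|\le C\eta$. Each spin thus turns by $O(\zeta)$ in its own rotating frame, which gives $p_f=1/2+O(\zeta)$.

### E. Transverse Noise

It remains to derive Eq. (8). The calculation follows the dressed test-particle picture of plasma physics [18].

In a loop-free pair cluster, exactly one block has two elements, one from each term. That block contributes $N^{-1}\hat\rho(q_i+q_j)$ times a single-spin covariance. The symmetrized covariance is $1/4$ along $y$ and $z$, and zero along $x$. The assumed $L^1$ convergence lets us replace $\hat\rho$ by its limit in each convolution. Writing $\hat\rho(q_i+q_j)=\int\rho\,e^{iq_i\Omega}e^{iq_j\Omega}d\Omega$, we find

$$
v=\frac12\sum_{\mathbf e=\hat y,\hat z}\int d\Omega\,\rho(\Omega)\,|b_{\mathbf e}(\tau;\Omega)|^2+o(1). \tag{S17}
$$

Here $b_{\mathbf e}(t;\Omega)$ is the linear response of $m(t)$ to adding $e^{ik\Omega}\mathbf e$ to the initial classical modes. The series shows that the responses of all modes are bounded, uniformly in $t$ and $\Omega$.

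Let $\mathbf e(t)$ be a test vector of frequency $\Omega$ that precesses in the unperturbed field, starting from $\mathbf e$. Since $m$ is integrable, $e^{-i\Omega t}e^+(t)$ has a limit $e^+_\infty$. Similarly, $s^z(\Omega,t)$ has a limit $z(\Omega)$. Linearizing the classical form of Eq. (S2) gives

$$
b(t)=e^+(t)-i\int_0^t\big[b(s)\,u^0(t-s,s)+m(s)\,\tilde u^0(t-s,s)\big]ds,
$$

where $\tilde u^0$ is the change induced in the continuum of spins.

For each $s$, $\tilde u^0(\cdot,s)$ is the Fourier transform of an integrable function. Its contribution vanishes as $t\to\infty$, by the Riemann-Lebesgue lemma and dominated convergence. The other kernel satisfies $|u^0(q,s)|\le C\eta(q)$ and tends to $Z(q)=\int\rho z\,e^{iq\Omega'}d\Omega'$. Hence

$$
b(t)+i\int_0^tZ(q)\,b(t-q)\,dq=e^{i\Omega t}e^+_\infty+o(1).
$$

Since $b$ is bounded and $\int|Z|\le C\zeta<1$, it follows that $b(t)=e^{i\Omega t}e^+_\infty/\varepsilon(\Omega)+o(1)$. Here $\varepsilon(\Omega)$ is the boundary value of

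$$
\varepsilon(\omega)=1+\int\frac{\rho(\Omega')z(\Omega')}{\omega-\Omega'}\,d\Omega',\qquad{\rm Im}\,\omega<0. \tag{S18}
$$

The two test vectors remain orthonormal and perpendicular to the spin of frequency $\Omega$. Therefore $\sum_{\mathbf e}|e^+_\infty|^2=1+4z^2$.

To find $\varepsilon$, we use the Lax vector, as in the theory of pairing quenches [19]:

$$
\mathbf L(\omega)=\hat z+\int\frac{\rho(\Omega')\,\mathbf s(\Omega',t)}{\omega-\Omega'}\,d\Omega'.
$$

Equation (4) gives $\dot{\mathbf L}=(\mathbf S/N+\omega\hat z)\times\mathbf L$, so $\mathbf L\cdot\mathbf L$ is conserved. Initially it equals $1+\frac14[\int\rho\,d\Omega'/(\omega-\Omega')]^2$. At long times the transverse components vanish by the Riemann-Lebesgue lemma, leaving $\varepsilon(\omega)^2$.

Since $\varepsilon=1+O(\zeta)$, the square root is the principal one. The boundary value of Eq. (S18) gives ${\rm Im}\,\varepsilon=\pi\rho z$. Inserting these results into Eq. (S17) and restoring $J$ proves Eq. (8).
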